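\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\nd}{\bar d}
\newcommand{\sm}{\setminus}
\newcommand{\hs}{\lfloor s/2\rfloor}

\title{Monochromatic cycle partitions of $2$-coloured graphs\\ with degree sums $3n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letzter proved that every large $2$-edge-coloured graph on $n$ vertices with minimum degree at least $3n/4$ can be partitioned into a red cycle and a blue one. Bar\'at and S\'ark\"ozy conjectured that it suffices for non-adjacent vertices to have degree sum at least $3n/2$.

For large $n$, we determine exactly which graphs with this degree sum have such a partition in every colouring. All of them do when $n$ is even. When $n$ is odd, they do if and only if no neighbourhood has a vertex cover of size less than $n/2$. This contains Letzter's theorem, and shows that the sharp degree sum threshold is $3n/2$ for even $n$ and $\lfloor(5n-2)/3\rfloor$ for odd $n$. We also disprove a degree sequence conjecture of Arras.
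\end{abstract}

\section{Introduction}

\subsection{History}
Gerencs\'er and Gy\'arf\'as \cite{GG} noticed that a red and blue complete graph can always be partitioned into a red path and a blue path. Lehel conjectured (see \cite{Ayel}) that the paths can be replaced by cycles, where the empty set, a vertex and an edge count as cycles. We call a partition of the vertex set into a red cycle and a blue one a \emph{Lehel partition}. A \emph{Lehel graph} is a graph that has one in every $2$-colouring of its edges. Large complete graphs were shown to be Lehel graphs by {\L}uczak, R\"odl and Szemer\'edi \cite{LRS} and by Allen \cite{Allen}. Bessy and Thomass\'e \cite{BT} settled all orders.

\subsection{Conjectures and progress}
Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy \cite{BBGGS} conjectured that an $n$-vertex graph with minimum degree above $3n/4$ is a Lehel graph. After approximate results by these authors and by DeBiasio and Nelsen \cite{DN}, Letzter \cite{Letzter} proved that $\delta(G)\ge 3n/4$ suffices for large $n$. Versions with more cycles or more colours are studied in \cite{ABLSS,DP}.

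Two strengthenings of Letzter's theorem have been proposed. Let $\sigma_2(G)$ be the least degree sum of two distinct non-adjacent vertices. Bar\'at and S\'ark\"ozy \cite{BS} proved that if $\sigma_2(G)\ge(3/2+o(1))n$, then disjoint red and blue cycles cover all but $o(n)$ vertices, and they conjectured that both error terms can be removed. Arras \cite{Arras} conjectured that a large graph is a Lehel graph if its degrees $d_1\le\dots\le d_n$ satisfy $d_i>i+n/2$ for all $i<n/4$. He proved this with two error terms of the same kind.

\subsection{The main result}
We show that both conjectures are false, and that the first fails for only one reason. Write $\tau(F)$ for the least size of a set of vertices meeting all edges of a graph $F$.

\begin{thm}\label{main}
There is $n_0$ such that the following holds for every graph $G$ on $n\ge n_0$ vertices with $\sigma_2(G)\ge 3n/2$. The graph $G$ is a Lehel graph if and only if $n$ is even or $\tau(G[N(x)])>n/2$ for every vertex $x$.
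\end{thm}

\begin{cor}\label{maincor}
Let $n$ be large and let $G$ have $n$ vertices.
\begin{enumerate}[(i)]
\item If $\delta(G)\ge 3n/4$, then $G$ is a Lehel graph.
\item The least integer $t$ for which $\sigma_2(G)\ge t$ forces $G$ to be a Lehel graph is $3n/2$ if $n$ is even, and $\lfloor(5n-2)/3\rfloor$ if $n$ is odd.
\item If $n$ is odd and $\sigma_2(G)\ge 3n/2$, then $G-v$ is a Lehel graph for every vertex $v$.
\end{enumerate}
\end{cor}

Part (i) is Letzter's theorem, which our proof does not use. By (ii) and (iii), the theorem of Bar\'at and S\'ark\"ozy holds with no error in the degree sum and with at most one uncovered vertex.

Section~\ref{s:examples} contains the constructions and the proof of Corollary~\ref{maincor}. Section~\ref{s:outline} describes the rest of the paper.

\section{Sharpness examples}\label{s:examples}
We abbreviate $A\cup\{x\}$ and $A\sm\{x\}$ to $A+x$ and $A-x$. The colouring in the next lemma, with a cut vertex in one colour, also arises in the proof in \cite{Letzter}. There the minimum degree supplies the missing cycle.

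\begin{lem}\label{obstruction}
Let $\{U,W,\{x\}\}$ be a partition of $V(G)$ with $|W|\ge3$ and $s=|U|-|W|\ge2$, and let $v\in U$. Suppose that every cycle of length $s+1$ through $x$ in $G[U+x]$ uses the edge $xv$. Then $G$ is not a Lehel graph.
\end{lem}

\begin{proof}
Colour red the edges between $U$ and $W$, and $xv$ if it is an edge. Colour all other edges blue, and suppose that there is a Lehel partition. A blue cycle lies in $U+x$ or in $W+x$, so the red cycle contains $W$ or $U$. Hence the red cycle avoids $x$ and alternates between $U$ and $W$, and so it covers $W$. The blue cycle then consists of $x$ and $s$ vertices of $U$, which is impossible.
\end{proof}

This gives the `only if' part of Theorem~\ref{main}. Indeed, let $n$ be odd, and let $Y\not\ni x$ be a set of $(n-1)/2$ vertices meeting all edges of $G[N(x)]$. Apply the lemma with any $v\in Y$, with $W=Y-v$ and with $s=2$.

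\begin{proof}[Proof of Corollary~\ref{maincor}]
If $\sigma_2(G)\ge3n/2$, then independent sets have size at most $n/4$. So $\delta(G)\ge3n/4$ gives $\tau(G[N(x)])\ge n/2$, strictly for odd $n$. This proves (i). In (iii), $\sigma_2(G-v)\ge(3n+1)/2-2=3(n-1)/2$, and $n-1$ is even.

For (ii) with $n$ even, we use the familiar example with four parts (compare \cite{BBGGS,Letzter}). Take vertices $r,b$ and non-empty sets $V_{ij}$, where $i,j\in\{1,2\}$, with $|V_{11}|+|V_{22}|=|V_{12}|+|V_{21}|=n/2-1$. Join all pairs except those between $V_{11}$ and $V_{22}$ and those between $V_{12}$ and $V_{21}$. Then $\sigma_2=3n/2-1$. Colour red the edges at $r$ and those between $V_{i1}$ and $V_{i2}$, and colour the rest blue. A red cycle meets the sets $V_{ij}$ for at most one $i$, and a blue cycle for at most one $j$. So some $V_{ij}$ is missed.

Now let $n$ be odd. Suppose that $\sigma_2(G)\ge3n/2$ and $\tau(G[N(x)])\le(n-1)/2$, and let $i\le n/4$ be the size of a largest independent set in $N(x)$. Then $d(x)\le(n-1)/2+i$, so $x$ has a non-neighbour and $\sigma_2(G)\le(3n-5)/2+i$. In particular $i\ge2$, and so
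\begin{equation}\label{e:min}
\sigma_2(G)\le\min\{(3n-5)/2+i,\ 2n-2i\}\le(5n-5)/3 .
\end{equation}
Conversely, take a vertex $x$ of $K_n$ and disjoint sets $I,J$ avoiding $x$, of sizes $i=\lfloor(n+5)/6\rfloor$ and $(n-1)/2-i$. Delete the edges inside $I$ and those between $x$ and $J$. The set $N(x)\sm I$ shows that the resulting graph is not a Lehel graph. Its value of $\sigma_2$ is the minimum in \eqref{e:min}, which equals $\lfloor(5n-5)/3\rfloor$.
\end{proof}

Graphs with large degree sums in which some vertex lies in no triangle are familiar from the study of vertex pancyclicity \cite{RSTV}. The last example places such a graph on one half of the vertex set. It has one vertex of degree about $2n/3$, and all other degrees are at least $5n/6-1$. So it also refutes Arras's conjecture for odd $n$.

That conjecture fails for even $n$ too. Let $|U|=n/2+1$ and $|W|=n/2-2$, and split $U$ into vertices $y_1,\dots,y_4$ and nearly equal sets $U_1,\dots,U_4$. Starting from the complete graph on $U\cup W+x$, keep at $x$ only the edges to $W\cup\{y_1,\dots,y_4\}$, and keep at $y_j$ only the edges to $W\cup U_j+x$. Then $d(x)=n/2+2$, each $y_j$ has degree about $5n/8$, and all other degrees are at least $n-5$. Lemma~\ref{obstruction} applies with $s=3$.

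\section{Outline of the proof and structure of the paper}\label{s:outline}
The framework comes from \cite{DN,Letzter}. We find robust monochromatic components, cover most vertices by {\L}uczak's method of connected matchings \cite{Luczak}, and finish by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. From \cite{Letzter} we also take the idea that two disjoint paths let two components of one colour act as one. The use of expansion in a union of components follows \cite{ABLSS,Arras}; our expanders are a limit form of the robust expanders of \cite{KOT}.

The degree sum condition brings new difficulties. The parts of an extremal configuration can have any sizes, and some vertices can have degree close to $n/2$. We deal with the first point by reserving private neighbours for all atypical vertices, after which the degree sum condition becomes an exact count. The second point occupies Section~\ref{s:cut}.

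Section~\ref{s:notation} fixes notation. Section~\ref{s:robust} shows how to extend two short cycles to a Lehel partition, and Section~\ref{s:extremal} collects further tools. Section~\ref{s:rough} reduces the theorem to four cases, which are treated in Sections~\ref{s:giants}--\ref{s:cut}.

\section{Notation}\label{s:notation}
Until the end of Section~\ref{s:cut}, we suppose that the `if' part of Theorem~\ref{main} fails for infinitely many $n$. For each such $n$ we fix a $2$-coloured counterexample $G$, with vertex set $V$ and colour classes $G_R$ and $G_B$. We are \emph{done} when we have found a Lehel partition.

Put $\nd(v)=n-1-d(v)$. The hypothesis says that
\begin{equation}\label{e:ore}
\nd(u)+\nd(v)\le n/2-2\quad\text{for all distinct non-adjacent }u,v .
\end{equation}
So non-adjacent vertices have at least $n/2+2$ common neighbours, and $\delta(G)\ge n/2+2$.

To avoid long hierarchies of constants, we fix a non-principal ultrafilter on the set of these $n$. Every object is a sequence indexed by $n$, limits are taken along the ultrafilter, and a statement holds if it holds on a member of the ultrafilter. Thus every non-negative quantity is either $o(n)$ or $\Omega(n)$. The \emph{measure} of a set is $\mu(A)=\lim|A|/n$. A set is \emph{null} if its measure is zero, and \emph{large} otherwise. `Almost all' means all outside a null set. We ignore null sets in relations between large sets, except when counting vertices exactly.

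If each of a sequence of increasingly strong requirements can be met, then all can be met at once: for each $n$, meet as many of the first $n$ as possible. This \emph{diagonal principle} shows that the infima below are attained, and that a sequence of sets which increases up to null sets has a limit. It also makes constants uniform. For example, if every choice of a vertex has degree $\Omega(n)$, then all degrees are at least $\delta n$ for one $\delta>0$.

A pair of sets $(A,B)$, possibly overlapping, is \emph{sparse} in a graph if $o(n^2)$ edges go from $A$ to $B$, and \emph{dense} otherwise. If it is sparse, then almost all vertices of $A$ have $o(n)$ neighbours in $B$. The pair is \emph{almost complete} if it is sparse in the complement. We apply these terms to a set $A$ through the pair $(A,A)$.

\section{Robust components and absorbing paths}\label{s:robust}

\subsection{Definitions and basic properties}
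Let $F$ be a graph with $V(F)\subseteq V$. Write $\Gamma(A)=\Gamma_F(A)$ for a set of least measure such that $(A,V(F)\sm\Gamma(A))$ is sparse. Every large subset of $\Gamma(A)$ forms a dense pair with $A$.

A set $A$ is \emph{closed} if $\Gamma(A)\subseteq A$. A \emph{component} is a large closed set with no large closed subset of smaller measure. It is \emph{bipartite} if it is the union of two sparse sets, and a \emph{giant} if its measure exceeds $1/2$. The graph $F$ is \emph{robust} if $V(F)$ is a component. No large subset $A$ of a component has $\Gamma(A)$ null.

\begin{lem}\label{paths}
Let $A,B$ be large subsets of a component $K$. For some fixed $\ell$ there are $\Omega(n^{\ell+1})$ paths of length $\ell$ from $A$ to $B$ in $K$. If $K$ is not bipartite, then $\ell$ can be given either parity.
\end{lem}

\begin{proof}
The sets $\Gamma^j(A)$ increase along even $j$ and along odd $j$. Call their limits $A_0$ and $A_1$. Both $A_0\cup A_1$ and $A_0\cap A_1$ are closed. So either $A_0=A_1=K$, or $A_0,A_1$ form a bipartition of $K$. Hence $B$ meets some $\Gamma^\ell(A)$ in a large set, with either parity available in the first case. Induction on $\ell$ gives $\Omega(n^{\ell+1})$ walks, and almost all of them are paths.
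\end{proof}

Consequently, any $o(n)$ pairs of vertices with $\Omega(n)$ neighbours in $K$ can be \emph{joined} by internally disjoint paths of bounded length that avoid a given null set.

\begin{lem}\label{squares}
For every $\varepsilon>0$ there is $\beta>0$ such that every graph on at most $n$ vertices has a subgraph that misses at most $\varepsilon n^2$ edges and in which every edge lies in at least $\beta n^2$ cycles of length four.
\end{lem}

\begin{proof}
Delete edges that lie in fewer such cycles, one at a time. The deleted edges contain at most $\beta n^4$ cycles of length four. By the Cauchy--Schwarz inequality there are at most $\varepsilon n^2$ of them when $\beta$ is small.
\end{proof}

The ends of an edge of this subgraph have degree at least $\beta n$. The edge can be replaced by a path of any odd length $o(n)$ that avoids a given null set.

\subsection{Absorbing paths}
An \emph{expander} is a robust graph in which $\mu(\Gamma(S))>\mu(S)$ for every large sparse set $S$. A \emph{bipartite expander} is a bipartite graph with large classes $Y,Y'$ of equal measure, in which $\mu(\Gamma(S))>\mu(S)$ for all large $S\subseteq Y$ with $\mu(S)<\mu(Y)$. Taking complements shows that the same holds for $Y'$ and that the graph is robust.

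A \emph{piece} is a robust monochromatic subgraph of $G$ that is either a bipartite graph or non-bipartite as a component.

\begin{lem}\label{complete}
Let $H$ be a union of boundedly many pieces, and let $C_R,C_B$ be disjoint null cycles, red and blue respectively. We are done if the following conditions hold.
\begin{enumerate}[(i)]
\item Each piece contains its own edge of the cycle of its colour, and the ends of this edge have degree $\Omega(n)$ in the piece.
\item Every vertex outside the cycles has degree $\Omega(n)$ in $H$.
\item $H$ is a disjoint union of expanders, each with an even number of vertices outside the cycles, and bipartite expanders, each with equally many such vertices in its two classes.
\end{enumerate}
\end{lem}

\begin{proof}
By the diagonal principle there is $\delta>0$ such that the degrees in (ii) are at least $\delta n$. There is also $\gamma>0$ such that the expansion inequalities hold with surplus $\gamma$ for all sets of measure at least $\delta/4$ which, in the bipartite case, omit measure at least $\delta/4$ of their class. We take $\beta$ small in terms of these constants, and then $\rho$ small in terms of all others.

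A \emph{segment} is a path of odd length in a piece whose ends have degree at least $\beta n$ in that piece. By Lemma~\ref{paths}, disjoint segments of total order $O(\rho n)$ can be inserted into the cycles. We replace the edge in (i) by a path through the segments of its piece, joined by odd paths of bounded length. This adds $O(\rho n)$ vertices and preserves the parity and balance conditions in (iii).

Call two vertices $u,v$ outside the cycles a \emph{pair} if they lie in the same expander, or in opposite classes of the same bipartite expander. An \emph{absorber} for the pair consists of a path $u=z_0,z_1,\dots,z_\ell=v$ of odd length in $H$ and further distinct vertices $x_i,y_i$ for $0\le i<\ell$. We require $z_iz_{i+1}y_ix_i$ to be a cycle in one piece, in which $x_i$ and $y_i$ have degree at least $\beta n$. The segments of the absorber are $x_iy_i$ for even $i$ and $x_iz_iz_{i+1}y_i$ for odd $i$. Exchanging the two forms for every $i$ keeps all ends and adds exactly $u$ and $v$.

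Every pair has $\Omega(n^{3\ell-1})$ absorbers for some $\ell$. Indeed, Lemma~\ref{paths} gives $\Omega(n^{\ell-1})$ odd paths from $u$ to $v$. For small $\beta$, Lemma~\ref{squares} supplies the cycles on the inner edges of most of them. For the edges at $u$, note that any large set of neighbours of $u$ in a piece sends $\Omega(n^2)$ edges into that piece, and so yields $\Omega(n^3)$ cycles of length four through $u$. The same applies to $v$. By the diagonal principle, all constants here are uniform.

Choose each possible absorber on $m$ vertices (without $u,v$) independently with probability $\rho n^{1-m}$, for each of the boundedly many shapes. Discard those that meet the cycles or one another; in expectation there are $O(\rho^2n)$ of these. By the Chernoff and Markov inequalities, we obtain $O(\rho n)$ disjoint absorbers, at least $\rho^2n$ for every pair. Insert their segments, together with one spare edge of each piece for later insertions.

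Obtain $H'$ from $H$ by deleting all covered vertices, and deleting from each piece the vertices of degree below $\beta n$ in that piece. The latter vertices have total measure tending to $0$ with $\beta$. So every uncovered vertex has degree at least $\delta n/2$ in $H'$. Moreover, $\mu(\Gamma_{H'}(S))\ge\mu(S)$ for every sparse set $S$ of $H'$. To see this, treat each expander and each class separately. For sets of measure at most $\delta/2$, use the minimum degree. If $S$ omits measure less than $\delta/2$ of its class, then its neighbourhood is the whole opposite class. Otherwise use the surplus $\gamma$.

Apply the Regularity Lemma \cite{KS} to all pieces of $H'$ at once, with parameters $\varepsilon\ll d\ll\rho$. A largest collection of disjoint edges and cycles in a graph misses exactly $\max(|S|-|N(S)|)$ vertices, the maximum being over independent sets $S$ \cite[Theorem~30.1]{Schrijver}. So in the reduced graph such a collection misses at most a $\rho^3$ proportion of the clusters, once $d$ and $\varepsilon$ are small. Otherwise the diagonal principle would give a set violating the previous paragraph.

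Halving the clusters, we obtain boundedly many disjoint balanced regular pairs, each within one piece, which cover almost the same vertices. Choose an edge with typical ends in each pair and insert these edges into the cycles. Then replace each of them by an almost spanning path of its regular pair, as in \cite{Luczak}. At most $\rho^2n$ vertices remain. They split into pairs by (iii), and we absorb them.
\end{proof}

We usually obtain the cycles by joining the paths of a null linear forest $L$. Its \emph{excess} in a bipartite expander with classes $Y,Y'$ is
\[
\sum_{v\in Y}\bigl(1-d_L(v)/2\bigr)-\sum_{v\in Y'}\bigl(1-d_L(v)/2\bigr),
\]
where the vertices of any cycle already chosen are omitted. Joining paths inside the expander preserves the excess. So the balance in (iii) amounts to the excess being zero.

A \emph{bridge} between two components of one colour is a path of bounded length in that colour, one of whose ends has $\Omega(n)$ neighbours of that colour in the first component, and the other in the second. A \emph{twist} of a bipartite component is a path of bounded length in its colour whose ends lie in the component and have degree $\Omega(n)$ there, and whose length has the wrong parity for the bipartition.

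\begin{cor}\label{family}
Let $\mathcal F$ be a family of monochromatic components, at most two of each colour. We are done if the following conditions hold.
\begin{enumerate}[(a)]
\item The union of the monochromatic graphs on the members of $\mathcal F$ is an expander, and every vertex has $\Omega(n)$ neighbours in some member, in the colour of that member.
\item Any two members of one colour are joined by two bridges, and all these bridges are disjoint.
\item Some member is not bipartite; or there is one member of each colour, and either $n$ is even or some member has a twist.
\end{enumerate}
\end{cor}

\begin{proof}
Turn the members into pieces by adjoining the null set of further vertices needed for (a). In a bipartite member, put each vertex opposite the class containing most of its neighbours, and discard the edges inside the classes. Join up the bridges to form one cycle in each colour, taking a cycle of length four if the colour has only one member. By (c), we can leave an even number of vertices outside the cycles. Now Lemma~\ref{complete} applies.
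\end{proof}

\section{Extremal results}\label{s:extremal}

\subsection{Holes}
A \emph{hole} is a pair $(A,B)$ of large sets that is sparse in $G$. Its measure is $\mu(A)+\mu(B)$, and it is \emph{tight} if this equals $1/2$.

\begin{lem}\label{holes}
Every hole has measure at most $1/2$. If $(A,B)$ is tight, then
\begin{enumerate}[(a)]
\item almost every vertex of $A$ is adjacent to almost all of $V\sm B$;
\item a vertex with $\Omega(n)$ non-neighbours in $A$ has at most $\mu(A)n+o(n)$ non-neighbours.
\end{enumerate}
Further, if $\mu(U)=1/2$ and some vertex has $o(n)$ neighbours in $U$, then this vertex is adjacent to almost all of $V\sm U$, and almost all $u\in U$ have $\nd(u)=o(n)$.
\end{lem}

\begin{proof}
Almost every $a\in A$ is non-adjacent to almost all of $B$, and conversely. So each such $a$ has a non-neighbour $b$ with $\nd(b)\ge\mu(A)n-o(n)$. All assertions now follow from \eqref{e:ore} and $\delta(G)>n/2$.
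\end{proof}

\begin{lem}\label{mindeg}
If $\mu(B)\ge1/2$, then for some $\delta>0$ almost every vertex has at least $\delta n$ neighbours in $B$.
\end{lem}

\begin{proof}
We may assume that the set $A$ of vertices with fewer than $n/10$ neighbours in $B$ is large. Suppose that $v$ has fewer than $\delta n$ neighbours in $B$. By \eqref{e:ore}, its non-neighbours have $\nd\le\delta n+o(n)$. So at most $(2\delta+o(1))n^2$ pairs in $A\times B$ are non-adjacent. This is impossible for $\delta<\mu(A)/5$.
\end{proof}

\begin{lem}\label{overlap}
Condition (a) of Corollary~\ref{family} holds if some set $K$ of measure greater than $1/2$ is covered both by the red members and by the blue members.
\end{lem}

\begin{proof}
Every vertex has $\Omega(n)$ neighbours in $K$, and all but $o(n^2)$ edges meeting $K$ lie in the union $H$ of the members. If $H$ is not an expander, then some large $S$ has $\mu(\Gamma_H(S))\le\min\{\mu(S),1/2\}$. But then $(S,K\sm\Gamma_H(S))$ is a hole of measure at least $\mu(K)$.
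\end{proof}

\subsection{Exceptional vertices}
\begin{lem}\label{leaves}
Let $V_1,\dots,V_t$ be disjoint large sets, called \emph{parts}, covering almost all of $V$. After removing a null set from each part, we can define a relation `$v$ \emph{sees} $V_i$ in colour $c$' with the following properties.
\begin{enumerate}[(a)]
\item For all $i,j$, possibly equal, one of two things happens. Either there is a matching of $\Omega(n)$ edges of colour $c$ between $V_i$ and $V_j$, and all vertices of $V_i$ see $V_j$ in colour $c$. Or there is no such edge, and none of them does. In the first case the two parts are \emph{linked} in colour $c$.
\item Let $Z_{i,c}$ be the set of vertices of $V_i$ joined in colour $c$ to a vertex that does not see $V_i$ in colour $c$. Then $Z_{i,c}$ is null.
\item If a vertex outside the parts sees $V_i$ in colour $c$, then it has $100$ neighbours of that colour in $V_i$, called its \emph{leaves}. All leaves are distinct, and none lies in any of the sets in (b).
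\end{enumerate}
\end{lem}

\begin{proof}
For (a), remove the vertices of each maximum matching that has size $o(n)$. Now consider the triples $(v,i,c)$ with $v$ outside the parts. For a set $\mathcal Z$ of triples, let $N(\mathcal Z)$ be the union of the corresponding neighbourhoods of $v$ in $V_i$ in colour $c$. Take $\mathcal Z$ maximal with $|N(\mathcal Z)|\le100|\mathcal Z|$, and let $v$ see $V_i$ in colour $c$ when $(v,i,c)\notin\mathcal Z$. The set $N(\mathcal Z)$ is null. By maximality and Hall's theorem, the other triples have disjoint sets of $100$ leaves outside it.
\end{proof}

The parts form the \emph{bulk}, and the other vertices are \emph{exceptional}. We always remove atypical vertices before applying the lemma, so that degree properties of almost all vertices of a part hold throughout that part. A bulk vertex is \emph{generic} if it is not a leaf and lies in no $Z_{i,c}$. A vertex sees a union of parts if it sees one of them. When no colour is mentioned, either colour will do. The number $100$ lets us use a few arbitrary vertices without running out of leaves.

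A generic vertex of $V_i$ has no neighbour that fails to see $V_i$. So if $V_i$ and $V_j$ are each linked to themselves but not to one another, then \eqref{e:ore} gives
\begin{equation}\label{e:count}
|\{v: v\text{ does not see }V_i\}|+|\{v: v\text{ does not see }V_j\}|\le n/2-2 .
\end{equation}

\subsection{Linear forests and triangles}
\begin{lem}\label{forest}
Suppose that some vertices of a bipartite graph are marked. Suppose that in each class the marked vertices can be ordered so that the $i$th has degree at least $i+1$. Then there is a linear forest in which every marked vertex has degree two and every edge has a marked end.
\end{lem}

\begin{proof}
Add unmarked vertices until both classes have the same very large size $m$, and join all unmarked vertices in opposite classes. For each $i\le m/2$, each class now has fewer than $i$ vertices of degree at most $i$. This implies Hamiltonicity, by the bipartite form of Chv\'atal's theorem \cite{Chvatal}. Keep the edges of a Hamilton cycle that have a marked end.
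\end{proof}

The next lemma is the only place where we use the condition on $\tau$.

\begin{lem}\label{triangle}
Let $V-x=U^*\cup W^*$ be a partition with $|U^*|=|W^*|+2$. Then $U^*$ contains either two red neighbours of $x$, or two vertices forming a blue triangle with $x$, or a red edge and a further blue neighbour of $x$.
\end{lem}

\begin{proof}
Here $n$ is odd and $|W^*|=(n-3)/2$, so $x$ has at least four neighbours in $U^*$. Suppose that at most one of them is a red neighbour. Together with $W^*$, it forms a set of fewer than $n/2$ vertices, and this set misses some edge of $G[N(x)]$. That edge joins two blue neighbours of $x$ in $U^*$. Its colour decides between the last two outcomes.
\end{proof}

\section{Rough structure}\label{s:rough}
\begin{lem}\label{rough}
Up to exchanging the colours, one of the following holds.
\begin{enumerate}[(1)]
\item Both colours have a giant.
\item There is a partition of $V$ into large sets $U_1,U_2,W_1,W_2$ with $\mu(U_i)=\mu(W_i)$, such that $U=U_1\cup U_2$ and $W=W_1\cup W_2$ are closed in blue and $(U_1,W_2)$ is a tight hole. The pairs $(U_1,U_2)$ and $(W_1,W_2)$ are almost complete in blue, and the pairs $(U_i,W_i)$ are almost complete in red.
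\item $G_R$ is an expander, and almost all vertices have red degree $\Omega(n)$.
\item There is a partition of $V$ into sets $U,W$ that are closed in blue, such that $G_R[U,W]$ is a bipartite expander.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that blue has no giant. Consider the infimum of the measures above $1/2$ of sets closed in blue. A closed set attaining it either has measure $1/2$ or splits further. So $V$ is partitioned into two or three sets $V_i$, each closed in blue and of measure at most $1/2$. Call a large set $S$ \emph{poor} in a graph if it is sparse and $\mu(\Gamma(S))\le\mu(S)$. Unless stated otherwise, $\Gamma$ and poorness refer to $G_R$.

Suppose first that $G_R$ is not robust. Take a set $Y$ closed in red with $0<\mu(Y)\le1/2$, and a set $U=V_i$ with $U\cap Y$ large. Put $W=V\sm U$. Then $W\sm Y$ is large. So are $W\cap Y$ and $U\sm Y$, as otherwise $(Y,W)$ or $(U,V\sm Y)$ would be a hole of measure above $1/2$. The holes $(U\cap Y,W\sm Y)$ and $(W\cap Y,U\sm Y)$ are therefore both tight. By Lemma~\ref{holes}(a), $U$ and $W$ are blue components, so both have measure $1/2$. Hence (2) holds with $U_1=U\cap Y$ and $W_1=W\cap Y$.

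Next suppose that $G_R$ is robust and has a poor set $S$ with $\mu(S)<1/2$. Suppose that $S$ meets both $U=V_i$ and $W=V\sm U$ in large sets. Then the holes $(S\cap U,W\sm\Gamma(S))$ and $(S\cap W,U\sm\Gamma(S))$ have total measure at least $1$, so they are tight. Lemma~\ref{holes}(a) gives $U\sm\Gamma(S)=S\cap U$, whence $\mu(S)=1/2$, a contradiction.

So $S$ lies in one $V_i$, which we now call $W$; let $U=V\sm W$. The hole $(S,U\sm\Gamma(S))$ shows that $\mu(W)=1/2$, that $\Gamma(S)\subseteq U$ and that $\mu(\Gamma(S))=\mu(S)$. Put $W_2=S$, $U_2=\Gamma(S)$, $W_1=W\sm W_2$ and $U_1=U\sm U_2$. By Lemma~\ref{holes}(a), the pair $(W_2,W)$ is almost complete in blue, and (2) holds provided that $(U_1,U_2)$ is blue.

To check this, consider the red component $V$ and the non-bipartite blue component $W$. Every vertex has $\Omega(n)$ neighbours in $W$ by Lemma~\ref{holes}(b). So by Corollary~\ref{family}, the graph $H=G_R\cup G_B[W]$ has a poor set $S'$. We have $S'\subseteq U$, since $(S'\cap W,V\sm\Gamma_H(S'))$ cannot be a hole. If $S'=U$, then $(U_1,U_2)$ is blue. Otherwise $(S',W\sm\Gamma_H(S'))$ is a tight hole, and $(S',U)$ is almost complete in blue. Compare this hole with $(U_1,W_2)$ by Lemma~\ref{holes}(a). Either the two coincide, or the new hole lies within $(U_2,W_1)$ and so equals it. In both cases $(U_1,U_2)$ is blue.

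Finally, suppose that $G_R$ is robust and has no poor set of measure below $1/2$. If there is no poor set at all, then (3) holds, by Lemma~\ref{mindeg} applied to the sets $V\sm V_i$. Otherwise let $U$ be poor. Then $\mu(U)=1/2$, the set $W=\Gamma(U)$ is its complement, and $G_R[U,W]$ is a bipartite expander. The only possible poor sets are $U$ and $W$, because a large intersection of a poor set with $U$ is again poor.

If $U$ is closed in blue, then (4) holds. If not, then $G_B[U]$ is not robust, as blue has no giant. So $U$ splits into a tight hole $(P,Q)$, with $P$ and $Q$ almost complete in blue. We may assume that the blue component $K$ containing $P$ meets $W$ in a large set. Neither $U$ nor $W$ is sparse in $G_R\cup G_B[K]$, as $(K\cap W,W)$ is not a hole. So this graph is an expander. Every vertex has $\Omega(n)$ neighbours in $K$ by Lemma~\ref{holes}(b), and we are done by Corollary~\ref{family}.
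\end{proof}

\subsection*{Proof of the main theorem}
The `only if' part was proved in Section~\ref{s:examples}. For the `if' part, we find a Lehel partition of our counterexample in each case of Lemma~\ref{rough}. Case (1) is treated in Section~\ref{s:giants} and case (2) in Section~\ref{s:four}. Cases (3) and (4) are treated in Section~\ref{s:expanding}, using Lemma~\ref{cut}, which is proved in Section~\ref{s:cut}. \qed

\section{Two giant components}\label{s:giants}
Let $R$ and $B$ be the red and blue giants. Put $M=R\cap B$, $P=R\sm B$, $Q=B\sm R$ and $Z=V\sm(R\cup B)$. The set $M$ is large, and the pairs $(P,Q)$ and $(M,Z)$ are sparse. As $P$ and $Q$ each have measure below $1/2$, we have $\mu(P\cup Q)\le1/2$.

\subsection*{Case 1: \normalfont $\mu(P\cup Q)<1/2$}
Then $Z$ is null and $\mu(M)>1/2$. By Lemma~\ref{overlap} and Corollary~\ref{family}, we may assume that $n$ is odd and that $R$ and $B$ are bipartite, with classes $R_1,R_2$ and $B_1,B_2$. It remains to find a twist.

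Let $M_{ij}=R_i\cap B_j$. If $M_{ij}$ is large, then it forms a hole with $M_{ij}\cup(P\cap R_i)\cup(Q\cap B_j)$. So at least three of the sets $M_{ij}$ are large. The measures of their holes add up to at least $\mu(M)+1>3/2$, so all four are large. The measures then add up to $2$, and all four holes are tight.

By Lemma~\ref{holes}(a), the sets $P$ and $Q$ are null; for instance, $P\cap R_1$ forms a sparse pair with both $M_{11}$ and $M_{12}$. So $G$ is an almost complete $4$-partite graph with classes $M_{ij}$, and almost every vertex has degree $\Omega(n)$ in both colours.

Apply Lemma~\ref{leaves} to these four parts. If a part is linked to itself, then an edge inside it is a twist. Otherwise, \eqref{e:ore} for two generic vertices of a part shows that at most $n/4$ vertices fail to see that part. As $n$ is odd, some vertex sees all four parts. It sees both $R_1$ and $R_2$ in red, or both $B_1$ and $B_2$ in blue. With two of its leaves it forms a twist.

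\medskip
In the remaining cases $(P,Q)$ is a tight hole. So $P$ and $Q$ are almost complete, the pairs $(P,M)$ and $(Q,Z)$ are almost complete in red, and the pairs $(Q,M)$ and $(P,Z)$ are almost complete in blue.

\subsection*{Case 2: \normalfont $Z$ is large}
Now $(M,Z)$ is a tight hole too. The red components are $R$ and $Q\cup Z$, and the blue ones are $B$ and $P\cup Z$. Apply Lemma~\ref{leaves} to $P,Q,M,Z$.

If $P,Q$ or $M,Z$ are linked, then some colour has two disjoint bridges. Otherwise, by \eqref{e:count}, at least four vertices see all four parts. Each of them sees both components of one colour, so again some colour, say red, has two disjoint bridges. We are done by Corollary~\ref{family} for the family $\{R,Q\cup Z,B\}$, using Lemma~\ref{overlap} with $K=B$. Condition (c) holds because $Q$ is almost complete.

\subsection*{Case 3: \normalfont $Z$ is null}
Apply Lemma~\ref{leaves} to $P,Q,M$. The pieces $G_R[P,M]$ and $G_B[Q,M]$ together form a bipartite expander with classes $P\cup Q$ and $M$. It suffices to cover the exceptional vertices by a red and a blue linear forest, disjoint and with ends in the respective pieces, whose total excess is zero. We count $P\cup Q$ positively. Since $M$ is linked to itself, a negative excess can be corrected by adding edges inside $M$.

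Leaves take care of all exceptional vertices outside the set $Y$ of vertices that see neither $R$ in red nor $B$ in blue. A vertex of $Y$ does not see $M$. So it is joined in blue to almost all of $P$, and in red to almost all of $Q$.

Let $F$ be the set of vertices that see all three parts, and let $m$ be the number of vertices that do not see $M$. Comparing $y\in Y$ with a generic vertex of $M$ gives $\nd(y)\le n/2-2-m$. Hence, by \eqref{e:count},
\begin{equation}\label{e:F}
|F|\ge\nd(y)+4\quad\text{for all }y\in Y,\text{ if $P$ and $Q$ are not linked}.
\end{equation}

\subsubsection*{Case 3.1: \normalfont $P$ is linked to itself in red, or $Q$ is linked to itself in blue}
A positive excess can now be corrected too, so we only need to cover $Y$. An \emph{exit} is a red path from $Y$ to $P\cup M$, or a blue path from $Y$ to $Q\cup M$. The vertices of any subset of $Y$ can be strung together in red through $Q$, or in blue through $P$. If $P$ and $Q$ are linked, then every vertex of $Y$ has many disjoint exits in the colour of the link, and we are done.

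Otherwise, assign to each $v\in F$ a vertex $\varphi(v)$ as follows. If $v$ sees $R$ in red and $B$ in blue, let $\varphi(v)=v$. If $v$ does not see $R$ in red, then it sees $P$ and $M$ in blue; let $\varphi(v)$ be a blue leaf in $P$. In the remaining case, let $\varphi(v)$ be a red leaf in $Q$. An edge from $Y$ to $\varphi(v)$ starts an exit that uses only $v$ and its leaves. The map $\varphi$ is injective, so by \eqref{e:F} every $y\in Y$ has exits through four different vertices of $F$.

Fix $y\in Y$ and two of its exits of the same colour, say red. These suffice if $|Y|=1$. If another vertex of $Y$ has a red exit, then one red path covers $Y$. If not, then all other vertices of $Y$ have four blue exits. One blue path then covers $Y$ if $|Y|\ge3$. If $|Y|=2$, we use a red path for $y$ and a blue path for the other vertex.

\subsubsection*{Case 3.2: \normalfont neither of these holds}
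Now $Q$ is a non-bipartite red component and $P$ is a non-bipartite blue component. As in Case~2, we are done if some colour has two disjoint bridges. So we may assume that $P$ and $Q$ are not linked, and that there are no three disjoint bridges.

Call a vertex of $F$ \emph{normal} if it sees $P$ in red and $Q$ in blue. Each of the other $t$ vertices of $F$ gives a bridge, and so does each edge from $Y$ to a normal vertex. By \eqref{e:F}, every vertex of $Y$ has at least $4-t$ normal neighbours. It follows that $t+|Y|\le2$.

We can choose for the vertices of $Y$ disjoint pairs of normal neighbours, each pair joined to its vertex in one colour. For $|Y|=1$ this is the pigeonhole principle. For $|Y|=2$, if one vertex has two red edges to normal vertices, then the other has none, and so it has four blue ones.

Allocate to $M$ every vertex that sees $P$ in red or $Q$ in blue, and allocate all other vertices to $P\cup Q$. Cover $Y$ using the chosen pairs, and give every other exceptional vertex its missing edges from leaves in the opposite class. By \eqref{e:count}, at least $n/2+2$ vertices see both $P$ and $Q$. All but at most $t+|Y|\le2$ of these are allocated to $M$. So the excess is at most zero, and we are done.

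\section{A tight hole between two half-sized blue components}\label{s:four}
Suppose that Lemma~\ref{rough}(2) holds, and apply Lemma~\ref{leaves} to the four sets. By Lemma~\ref{holes}, the sets $U_1$ and $W_2$ are almost complete, and every vertex has $\Omega(n)$ neighbours in each of $U$ and $W$. If $(U_2,W_1)$ is dense, then $G_R$ is robust. Otherwise $(U_2,W_1)$ is a tight hole, all four parts are almost complete, and the red components are the sets $U_i\cup W_i$.

Call a colour \emph{well bridged} if it has one component, or if it links two parts in different components, or if two vertices see both of its components in that colour.

\begin{claim}
We may assume that blue is not well bridged.
\end{claim}

\begin{proof}
Suppose that both colours are well bridged. We can then choose all the bridges needed for Corollary~\ref{family} disjointly. This is clear unless both colours rely on the third option. In that case \eqref{e:count} gives four vertices that see all four parts. Each of them gives a bridge in some colour, and Hall's theorem provides two for each colour. We are done by Lemma~\ref{overlap} with $K=V$.

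Suppose that only blue is well bridged. If a red component is a giant, use it together with $U$ and $W$ in Corollary~\ref{family}. Otherwise all parts have measure $1/4$, and we exchange the colours.
\end{proof}

So at most one vertex $x$ sees both $U$ and $W$ in blue. We call $x$ \emph{blue} if it exists and sees no part in red. Let $V'=V-x$ if $x$ is blue, and $V'=V$ otherwise.

For each exceptional $v\in V'$, fix one of the halves $U,W$ that $v$ sees in red and, unless $v=x$, does not see in blue. We shall join $v$ to two red leaves in this half. If both leaves lie in $W_i$, then $v$ \emph{belongs} to $U_i$; if both lie in $U_i$, then $v$ belongs to $W_i$. Bulk vertices belong to their own parts. If the leaves lie in different parts, we call the resulting path a \emph{crossing}. We may also use as crossings the edges of a red matching linking $U_2,W_1$ or $U_1,W_2$.

Let $k_i$ be the excess in the piece $G_R[U_i,W_i]$. The sum $k=k_1+k_2$ is already determined, and by symmetry we may assume that $k\ge0$. Put $\Delta=k_1-k_2$. A vertex belonging to $U_1\cup W_2$ contributes $1$ to $\Delta$, and a vertex belonging to $U_2\cup W_1$ contributes $-1$. A matching edge contributes $1$ if it joins $U_2$ to $W_1$, and $-1$ if it joins $U_1$ to $W_2$.

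\begin{claim}\label{delta}
Let $c=1$ if $n$ is odd and $c=0$ if $n$ is even, and increase $c$ by one if $x$ is blue. Every value $\Delta\equiv k\pmod 2$ with $|\Delta|\le c$ can be achieved with at least two crossings.
\end{claim}

\begin{proof}
Let $p$ be the number of vertices of $V'$ that are forced to belong to $U_1\cup W_2$. Apart from $x$, each of them fails to see $U_1$ or $W_2$. So if these parts are not linked, then \eqref{e:count} gives $2p\le|V'|-2-c$. The same holds for the number $q$ of vertices forced to belong to $U_2\cup W_1$.

If neither pair is linked, make two unforced vertices into crossings. The other unforced vertices give every value of the right parity from $2p-|V'|+2$ to $|V'|-2-2q$. If only $U_2,W_1$ are linked, start from $\Delta=2p-|V'|\le-c-2$ and add matching edges. The opposite case is symmetric. If both pairs are linked, then matching edges give any value.
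\end{proof}

For such $\Delta$ the numbers $k_i$ are integers, so the number of crossings is even. The red paths can therefore be joined into one cycle through both pieces. By Lemma~\ref{complete}, it remains to lower each $k_i$ to zero. We use a blue cycle in $U$, passing through $x$ if $x$ is blue, and red edges inside $U_1$.

The blue cycle will alternate between generic vertices of $U_1$ and $U_2$. We can lower $k_1$ by one further unit, which we call a \emph{spare}. If $U_1$ is linked to itself in red, we use a red edge. Otherwise $U_1$ is almost complete in blue, and we replace a vertex of $U_1$ on the cycle by an edge, or take a single vertex if the cycle is empty.

If $x$ is not blue, choose $\Delta\in\{0,1\}$. Use an alternating cycle with $k_2$ vertices in each part, and $\Delta$ spares.

Now let $x$ be blue. If $k=0$, take $\Delta=0$ and the cycle $\{x\}$. If $k>0$ and $x$ has $\Omega(n)$ neighbours in $U_1$, choose $\Delta\in\{1,2\}$. Close an alternating path with both ends in $U_1$ through $x$, and use $\Delta-1$ spares.

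Otherwise $x$ is adjacent to almost all of $U_2$, by Lemma~\ref{holes}(b). If $U_2,W_1$ are not linked, then $U_2$ is almost complete, and we argue as above with $U_2$ in place of $U_1$. So suppose that they are linked. For odd $k$, take $\Delta=-1$ and close an alternating path with both ends in $U_2$ through $x$. For even $k\ge4$, take $\Delta=0$ and use such a path with one spare.

Finally, let $k=2$. Apply Lemma~\ref{triangle}, where $U^*$ consists of the bulk of $U$ and the vertices whose leaves were to be in $W$. We obtain a red path $yxy'$, to which we add a generic vertex of $U$ as the blue cycle; or a blue triangle; or a red edge and a blue edge at $x$. Each option lowers $k$ to zero and changes $\Delta$ by at most two. In the proof of Claim~\ref{delta} we started from $\Delta\le-4$, unless both pairs are linked. So at least two matching edges can still be added to reach $\Delta=0$, and we are done.

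\section{An expanding red graph}\label{s:expanding}
Suppose that Lemma~\ref{rough}(3) or (4) holds. In case (3), apply Lemma~\ref{leaves} with the single part $V$.

In case (4), call $U$ and $W$ the \emph{sides}. A side is \emph{split} if it is sparse in red and its blue graph is not robust. It then consists of two sets that form a tight hole and are almost complete in blue. Apply Lemma~\ref{leaves}, taking these two sets as parts for a split side, and the whole side otherwise. A side is \emph{flexible} if two of its parts, possibly equal, are linked in red, and \emph{rigid} otherwise. By Lemma~\ref{mindeg}, bulk vertices have $\Omega(n)$ red neighbours in the opposite side. Those in a rigid side also have $\Omega(n)$ blue neighbours in their own part.

We are in the \emph{free case} if (3) holds or both sides are flexible.

Let $X$ be the null set of vertices that see no part in red. The set of their red neighbours is null, and contains no leaf and no generic vertex. Each vertex of $X$ has at least $n/2-o(n)$ blue neighbours.

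\subsection{Plans}
A \emph{plan} is a pair $(C,L)$, where $C$ is a null blue cycle and $L$ is a null red linear forest disjoint from $C$, in which every vertex of $X\sm C$ has degree two. We also require $C\cup L$ to contain at most $20$ red leaves. This will always be evident, since we take generic vertices wherever there is a choice.

In case (4), let $U^+$ be the set of vertices outside $X$ that see $W$ in red, or all of $V\sm X$ if $W$ is flexible. Define $W^+$ symmetrically, and put $D=U^+\cap W^+$. An \emph{allocation} is a pair of disjoint sets $U^*\subseteq U^+\cup X$ and $W^*\subseteq W^+\cup X$ that differ from $U$ and $W$ by null sets. If they cover $V\sm C$, then the \emph{excess} of the plan is
\[
e=|U^*\sm C|-|W^*\sm C|-|E(L[U^*])|+|E(L[W^*])| .
\]

\begin{lem}\label{plan}
Given a plan, we are done in each of the following situations: in the free case; if $e=0$; if $e>0$ and $U$ is flexible; if $e<0$ and $W$ is flexible; and if $0<e\le\sum_{v\in (D\cap U^*)\sm C}(2-d_L(v))$.
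\end{lem}

\begin{proof}
We give every exceptional vertex outside $C$ its missing edges from red leaves, join the paths into a cycle, and apply Lemma~\ref{complete}. In case (3) we only need to fix a parity, which Lemma~\ref{paths} allows.

In case (4), $e$ is the sum of $1-d_L(v)/2$ over $U^*\sm C$ minus the same sum over $W^*\sm C$. So adding an edge between $U^*$ and $W^*$ preserves $e$, and moving $v$ from $W^*$ to $U^*$ raises $e$ by $2-d_L(v)$.

If both sides are rigid, take all leaves in the opposite side. Each leaf of a vertex in $D\cap U^*$ that we take in $U$ instead lowers $e$ by one.

If $U$ is flexible, move to $U^*$ those vertices of $W^*\sm X$ that lie in the bulk of $U$ or do not see $U$ in red. This does not lower $e$, and red edges inside $U$ correct any positive excess. The same applies to $W$. This also covers the case of two flexible sides. It covers the last situation when $W$ is flexible too, once we have moved $D$ to $W^*$.
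\end{proof}

Suppose that a side, say $U$, is rigid, and that $I\subseteq U$ is large. Then $(I,U)$ is dense in blue, by Lemma~\ref{holes}. So there is a blue bipartite graph of minimum degree $\Omega(n)$, on generic vertices of $U$, with one class inside $I$. It contains paths of every order $o(n)$ that start in $I$ and avoid a given null set.

This lets us \emph{stretch} a blue cycle by any amount at a generic vertex of $U$, provided that one of its neighbours on the cycle is joined in blue to almost all of $U$ and the other has $\Omega(n)$ blue neighbours in $U$. If $U$ is almost complete, then the second condition is unnecessary, as the new path can end at the original vertex.

In the free case we allow $U,W$ to be \emph{any} partition into two sets of measure $1/2$. We then regard both as flexible, so that $D=V\sm X$. Lemma~\ref{plan} remains true. The following lemma is proved in Section~\ref{s:cut}.

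\begin{lem}\label{cut}
Suppose that $X\ne\emptyset$. Let $x\in V$, and let $(U^*,W^*)$ be an allocation partitioning $V-x$. Put $X_U=X\cap U^*$ and $X_W=X\cap W^*$. Let $\Lambda_U$ consist of $X_U$ and its blue neighbours in $W^*$, and define $\Lambda_W$ symmetrically. If almost every vertex of $W$ has no neighbour in $\Lambda_U$, and almost every vertex of $U$ has no neighbour in $\Lambda_W$, then we are done.
\end{lem}

Suppose that $|X|\le1$. In the free case, take $C=X$. Otherwise, if $X=\{x\}$, apply Lemma~\ref{cut}. If $X=\emptyset$, take an allocation of $V$ with, say, $|U^*|\ge|W^*|$. The empty plan works unless $U$ is rigid and $|U^*|>|W^*|$. In that event we put a generic vertex $x$ of $U$ into $X$ and apply Lemma~\ref{cut}. The only property of $x$ that its proof then needs is that $x$ has $\Omega(n)$ blue neighbours in $U$.

From now on, $|X|\ge2$.

\subsection{Linking the two sides}
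A \emph{gate} of a rigid split side is a vertex that sees both of its parts in blue and neither in red. We may assume that every such side has a gate, or has its parts linked in blue.

Indeed, suppose that $U$ has neither property. Let $U^*$ be the set of vertices that do not see $U$ in red, and let $W^*$ be the rest. Then $|U^*|\le n/2-2$ by \eqref{e:count}. Each vertex of $X$ fails to see a part of $U$, so it is adjacent to almost all of $W$ by Lemma~\ref{holes}(b). A blue cycle alternating between $X$ and $W$ has excess $|U^*|-|W^*|<0$. Either $W$ is flexible or we stretch the cycle, and we are done.

We next partition $X$ into sets $X_U,X_W$ and define disjoint \emph{hubs} $K_U\supseteq X_U$ and $K_W\supseteq X_W$.

In the free case, join two vertices of $X$ if they have more than $|X|+10$ common generic blue neighbours. This auxiliary graph has no independent set of size three. If it is $2$-connected, then it is Hamiltonian, by the Chv\'atal--Erd\H{o}s theorem \cite{CE} that a graph on at least three vertices is Hamiltonian when its connectivity is at least its independence number. A blue cycle then covers $X$, and we are done. Otherwise the auxiliary graph is the union of two disjoint non-empty cliques $X_U,X_W$ and some further edges. These cliques are the hubs.

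In the other cases, name the sides so that $U$ is rigid, and so that $U$ is split if $W$ is rigid and split. Let $X_U$ be the set of vertices of $X$ that see every part of $U$, and let $X_W=X\sm X_U$. By Lemma~\ref{holes}, each vertex of $X_W$ is joined in blue to almost all of $W$. Let $K_U$ consist of $X_U$ and the vertices outside $X$ that see $U$ in blue but not in red. This includes the bulk of $U$. Define $K_W$ in the same way if $W$ is rigid, and put $K_W=X_W$ if $W$ is flexible.

If $K_W$ is empty, join the vertices of $X$ into a blue cycle inside $U$, through an edge given by Lemma~\ref{squares}. Lengthen this edge until $e\le0$, and we are done. So we may assume that both hubs are non-empty.

A \emph{route} is a blue path of length one or two from $K_U$ to $K_W$, with no inner vertex in a hub. Two routes are \emph{independent} if they are disjoint, except that they may share an end which is the only vertex of its hub.

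\begin{claim}
If there are two independent routes, then we are done.
\end{claim}

\begin{proof}
We join the two ends in $K_U$ by a blue path through the rest of $X_U$, and do the same for $K_W$. This gives a blue cycle covering $X$. In the free case, and in a flexible side, we use common generic neighbours. In a rigid side we use leaves and Lemma~\ref{paths}, and we include an edge given by Lemma~\ref{squares}.

In a rigid split side the two ends may lead to different parts. We then pass between the parts by a linking edge or a gate. If the gate is itself one of the ends, we simply take its leaf in the other part. A gate lies in the hub of its side, unless it is a gate of $W$ lying in $X_U$. In that event we first replace a route, the one containing the gate if there is one, by an edge from the gate to a leaf in the appropriate part of $W$.

The free case is now complete. If $W$ is flexible, lengthen the cycle in $U$ until $e\le0$. If both sides are rigid, we can change $e$ by any even amount $o(n)$ in either direction. We can also fix its parity, unless both sides are bipartite blue components.

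In that last case, each of the four classes forms a tight hole with itself. By Lemma~\ref{holes}(b), every vertex has at most $n/4+o(n)$ non-neighbours. So each vertex of $X$ has $\Omega(n)$ blue neighbours in three classes, and $X=X_U$. Use as routes two edges from $X$ to generic vertices of $W$. The end in $X$ of the first route has $\Omega(n)$ blue neighbours in both classes of some side. Choosing between these classes gives both parities.
\end{proof}

Otherwise, apply Menger's theorem to the routes, directed from $K_U$ to $K_W$, duplicating any hub that is a single vertex. We obtain a vertex $x$ that meets all routes and is not the only vertex of a hub. Remove $x$ from $X_U$ and $X_W$.

Almost every vertex of $W$ now has no neighbour in $X_U$, and almost every vertex of $U$ has none in $X_W$. For a rigid side this holds because its bulk lies in its hub. If only $W$ is flexible, then $X_W$ still contains a vertex joined in blue to almost all of $W$, and this vertex has no blue neighbour other than $x$ in common with $X_U$. In the free case both sets are non-empty. We then \emph{define} $U$ to be the blue neighbourhood of $X_U$, and $W$ to be its complement. Both have measure $1/2$, since $W$ contains all blue neighbours of $X_W$ other than $x$.

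Allocate $X_U$ to $U^*$ and $X_W$ to $W^*$. Each remaining vertex of $V-x$ outside $D$ has only one possible place. Put a vertex of $D-x$ in $U^*$ if it has a blue neighbour in $X_U$, and in $W^*$ if it has one in $X_W$. It cannot have both. Put the rest of $D-x$ in the side containing it, or anywhere if there is none.

Let $v\in W^*$ have a blue neighbour in $X_U$. Then $v\notin K_W$ and $v\notin U^+$. So $W$ is rigid, and $v$ sees $W$ in neither colour. Hence generic vertices of $W$ are not adjacent to $v$. The same holds with the sides exchanged, and we are done by Lemma~\ref{cut}.

\section{Proof of Lemma~\ref{cut}}\label{s:cut}
By symmetry, assume that $s=|U^*|-|W^*|\ge0$; note that $s=o(n)$. While $s\ge2$, move to $W^*$ any vertex of $D\cap U^*$ that has no blue neighbour in $X_U$. This preserves the hypotheses. So we may assume the following.
\begin{equation}\label{e:D}
\text{If $s\ge2$, then every vertex of $D\cap U^*$ has a blue neighbour in $X_U$.}
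\end{equation}
Put $a=|X_U|$, $b=|X_W|$ and $g=\lfloor(s-1)/2\rfloor$. Each vertex of $X_U$ is joined in blue to almost all of $U$. Call $x$ \emph{low} if $x\in X$ and $x$ has $o(n)$ neighbours in $U$. If $b\ge1$ or $x$ is low, then $U$ is almost complete, by Lemma~\ref{holes}.

Some vertex of $W$ is non-adjacent to all of $\Lambda_U$. So by \eqref{e:ore},
\begin{equation}\label{e:lowdeg}
\nd(z)\le n/2-2-|\Lambda_U|\quad\text{for all }z\in\Lambda_U .
\end{equation}
The same holds for $\Lambda_W$, and for $\Lambda_W+x$ if $x$ is low. Since $|W^*|=(n-1-s)/2$, we obtain two bounds.
\begin{itemize}
\item[(A)] For every $Q\subseteq U^*\sm X$, each vertex of $X_U$ has at least $a+1-g+|Q|$ neighbours in $(W^*\sm\Lambda_U)\cup Q$. Those in $W^*\sm\Lambda_U$ are red neighbours.
\item[(B)] Each vertex of $X_W$ has at least $b+1+w$ red neighbours in $U^*$. Here $w=\hs+2$ if $x$ is low, and $w=\hs+1$ otherwise.
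\end{itemize}

\begin{claim}\label{cover}
Let $C_0\subseteq U^*$ and $Q\subseteq U^*\sm X$ be disjoint, with $|C_0|+|Q|\le w$. Suppose that $X_U\sm C_0$ can be ordered so that its $i$th vertex has at least $i+1$ red neighbours in $W^*\cup Q$. Then some red linear forest avoiding $C_0$ gives degree two to every vertex of $X_W\cup(X_U\sm C_0)$. All its edges meet this set. Its edges inside $U^*$ are exactly its edges at $Q$, and they join $Q$ to $X_U$.

If $|C_0|+|Q|\le w-1$, we may also prescribe a red edge $yy'$ or a red path $yvy'$, where $y,y'\in U^*\sm(C_0\cup Q)$ and $v\in C_0+x$. The prescribed edges count towards the degrees of $y$ and $y'$ in the ordering.
\end{claim}

\begin{proof}
Apply Lemma~\ref{forest} to the red graph between $U^*\sm(C_0\cup Q)$ and $W^*\cup Q$, marking $X_U\sm C_0$ and $X_W$ and using (B). Represent a prescribed edge or path by a new marked vertex, adjacent only to $y$ and $y'$ and placed first in its order.
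\end{proof}

We say that the vertices of $C_0$ are \emph{reserved}. By (A), the ordering exists with $Q=\emptyset$ whenever at least $\min\{a,g\}$ vertices of $X_U$ are reserved. Generic vertices need not be reserved, because they are not red neighbours of $X_U\cup X_W$. Unless we say otherwise, we reserve the other vertices of the blue cycle that lie in $U^*$, take $Q=\emptyset$, and obtain $L$ from Claim~\ref{cover}.

The \emph{cost} of a blue cycle is its number of vertices in $U^*$. If the cycle contains $x$ and $L$ has no edge inside $U^*$, then we need cost $s$. A smaller cost suffices if $U$ is flexible or the cycle can be stretched.

\subsection*{Case 1: \normalfont $x\notin X$}
Allocate $x$, so that the excess before choosing the cycle is $e=s\pm1$. If $e=-1$, let $C$ be a generic vertex of $W$.

Otherwise reserve a set $Y$ of $\min\{a,\lfloor e/2\rfloor\}$ vertices of $X_U$. Take a blue cycle alternating between $Y$ and generic vertices of $U$. Its cost is $2|Y|\le e$, which suffices if $U$ is flexible. If $U$ is rigid and $Y\ne\emptyset$, stretch it to cost $e$. If $Y=\emptyset$, then either $e\le1$, or $b\ge1$ and $U$ is almost complete in blue. In both cases $U$ contains a blue cycle on $e$ generic vertices.

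\subsection*{Case 2: \normalfont $x\in X$ and $s\le2$}
Here $g\le0$. If $s=0$, take $C=\{x\}$. If $s=1$, then $x$ has at least three neighbours in $U^*$. Take a blue edge from $x$ to $U^*$ as $C$ if there is one. Otherwise prescribe a red path $yxy'$ and let $C$ be empty.

If $s=2$, apply Lemma~\ref{triangle}. Prescribe the red path through $x$ and let $C$ be a generic vertex of $U$; or let $C$ be the blue triangle; or prescribe the red edge and let $C$ be the blue edge. The excess is zero each time.

\subsection*{Case 3: \normalfont $x\in X$ is not low and $s\ge3$}
If $a\ge1$, choose $Y\subseteq X_U$ of size $\min\{a,g\}$. Take a blue cycle alternating between $Y+x$ and generic vertices of $U$. It has cost $2|Y|+1\le s$ and can be stretched if $U$ is rigid. If $a=0$ and $U$ is flexible, take $C=\{x\}$.

So let $a=0$ and let $U$ be rigid. Take a blue bipartite graph $F$ of minimum degree $\Omega(n)$, on generic vertices of $U$, with one class inside the blue neighbourhood of $x$. It gives cycles through $x$ of every odd cost $o(n)$. This settles odd $s$. It also settles even $s$ if $U^*$ contains a red edge, which we prescribe.

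Otherwise $G[U^*]$ is blue. It suffices to find an edge of $F$ that lies in a triangle in $U^*$, since a detour through that triangle raises the cost by one. Suppose that there is none, and take a cycle $v_1v_2v_3v_4$ in $F$. The ends of each of its edges have no common neighbour in $U^*$. Hence
\[
\nd(v_1)+\nd(v_2)\ge|U^*|-2>n/2-2,
\]
and the same holds for $v_3,v_4$. But $v_1v_3$ and $v_2v_4$ are non-edges, which contradicts \eqref{e:ore}.

\subsection*{Case 4: \normalfont $x$ is low and $s\ge3$}
Now $w=\hs+2$ and $U$ is almost complete. By \eqref{e:ore}, $x$ is adjacent to all of $X_U$.

Call a red neighbour of $x$ in $U^*$ \emph{usable} if it lies outside $X$, or if it has at least two red neighbours outside $X_U+x$. A \emph{tie} to $z\in X_U$ is a blue path $xz$, or a blue path $xyz$ with $y\in U^*\sm X$. Call $z$ \emph{attached} if $xz$ is blue or $z$ has two ties.

\begin{claim}\label{red}
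We are done if $x$ has two usable neighbours. If $a\ge g$, then one usable neighbour and any other red neighbour in $U^*$ suffice.
\end{claim}

\begin{proof}
Prescribe the red path through $x$ and these two neighbours, and let $j$ of them lie in $X_U$. If $a-j\ge g$, reserve a set $Y$ of $g$ other vertices of $X_U$, and take $Q=\emptyset$.

Otherwise reserve the set $Y$ of all $a-j$ other vertices of $X_U$. Order the $j$ neighbours, with an unusable one first. Each is adjacent to $x$ and has at least $r=\max\{0,a+1-g\}$ red neighbours in $W^*$. So the $i$th needs at most $\max\{0,i-r\}$ red neighbours in $Q$. Usability supplies them, and an unusable vertex needs none, since then $r\ge1$. The possible pairs $(j,r)$ are
\[
(1,1),\quad(1,0),\quad(2,2),\quad(2,1),\quad(2,0).
\]
For these, $|Q|$ is at most $0,1,0,1,3$, and $g-|Y|$ is at least $1,2,1,2,3$, respectively.

So $|Y|+|Q|\le g$ in all cases, and Claim~\ref{cover} applies. Allocating $x$ to $W^*$, the excess before choosing the cycle is at least $s-1-2|Q|\ge2|Y|$. We finish as in Case~1.
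\end{proof}

So we may assume that $x$ has at most one usable neighbour. It follows that \emph{every vertex $z\in X_U$ is usable or attached}. Indeed, \eqref{e:lowdeg} and its analogue for $\Lambda_W+x$ show that $x$ and $z$ have at least four common neighbours outside $\Lambda_U\cup\Lambda_W$. Suppose that $xz$ is red and $z$ is not usable. Then three of these four are blue neighbours of $z$, and so they lie in $U^*\sm X$. At most one of the three is a red neighbour of $x$, and the other two give ties.

\begin{claim}\label{blue}
We are done if two vertices of $X_U$ have ties meeting only in $x$, provided that $s\ge5$ or both ties are single edges.
\end{claim}

\begin{proof}
Extend the two vertices to a set $Y\subseteq X_U$ of size $\max\{2,\min\{a,g\}\}$. Close the ties by a path alternating between $Y$ and generic vertices of $U$. If $s\ge5$, the cost is at most $2g+1\le s$, and at most $g+2\le w$ vertices are reserved. If $s\le4$, the cost is three. The cycle can be stretched if $U$ is rigid.
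\end{proof}

We deduce that $a\le2$, and that if $a=2$, then $X_U=\{z_1,z_2\}$ with $z_1$ attached and $z_2$ usable. More precisely, suppose that $a\ge2$.
\begin{itemize}
\item If $s\ge5$, then at most one vertex is attached, and at most one is usable. Moreover, $z_2$ has no tie.
\item If $s\le4$, then by (A) every vertex of $X_U$ has two red neighbours in $W^*$. So at most one is joined to $x$ in red, and at most one in blue. Thus $xz_1$ is blue, and $z_2$ can be covered using $W^*$ alone.
\end{itemize}

From now on, $u$ and $u'$ denote generic vertices of $U$ that are non-adjacent to $x$, are joined in blue to all of $X_U$, and have $\nd=o(n)$. The vertices $x$ and $u$ have at least $n/2+2-|W^*|$ common neighbours in $U^*$, so at least $\hs+3$. Let $J(u)$ be the set of those that lie outside $X$ and are blue neighbours of $x$. Then $|J(u)|\ge\hs+1$, and $|J(u)|\ge\hs+2$ unless $X_U$ has an attached vertex.

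A vertex of $J(u)$ that is joined to $u$ in red lies in $D$. By \eqref{e:D}, it then has a blue neighbour in $X_U$.

\subsubsection*{Case 4.1: \normalfont $a=0$}
Every vertex of $J(u)$ is joined to $u$ in blue. So for distinct $y,y'\in J(u)$ there is a blue cycle $xyuy'$ of cost three. If $U$ is rigid and $s\ge4$, take distinct $y\in J(u)$ and $y'\in J(u')$ instead. Join $u$ to $u'$ by a blue path on $s-2$ generic vertices.

\subsubsection*{Case 4.2: \normalfont some $z_1\in X_U$ is attached}
Fix $u$. Suppose first that some $y_0\in J(u)$ is joined to $u$ in blue. Take a tie to $z_1$ that avoids $y_0$, using the edge $xz_1$ if it is blue. Return to $x$ along $z_1uy_0x$, or along $z_1u'z_2uy_0x$ if $a=2$ and $s\ge5$. At most $w$ vertices are reserved, and the cycle can be stretched if $U$ is rigid.

The cost exceeds $s$ only if $xz_1$ is red and $(a,s)$ is $(1,3)$ or $(2,5)$. In the first case, two ties to $z_1$ form a cycle of cost three. In the second, Claim~\ref{red} applies.

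Now suppose that all of $J(u)$ is joined to $u$ in red, so that $J(u)\subseteq D$. If $xz_1$ is blue, let $C$ be this edge, of cost $c=1$. Otherwise $a=1$ or $s\ge5$, so all of $J(u)$ is joined to $z_1$ in blue. Then let $C=xyz_1y'$ with $y,y'\in J(u)$, of cost $c=3$. Choose $Q\subseteq J(u)\sm C$ of size $\lceil(s-c)/2\rceil$. We have $c+|Q|\le w$ and $|Q|\ge g-1$.

If $a=2$ and $s\ge5$, then $z_2$ has no blue neighbour in $Q$. By (A), it has at least $3-g+|Q|\ge2$ red neighbours in $W^*\cup Q$. So Claim~\ref{cover} applies in all cases. If $L$ has $t\le|Q|$ edges at $Q$, then the excess is $s-c-t$. This lies between $0$ and $2|Q|-t$, so we are done by Lemma~\ref{plan}.

\subsubsection*{Case 4.3: \normalfont $X_U=\{z\}$ and $z$ is not attached}
At most one vertex of $J(u)$ is a blue neighbour of $z$. Let $J'(u)$ consist of the others. They are joined to $u$ in blue, and $|J'(u)|\ge\hs+1$. If $s\ge5$, use a cycle $xyuzu'y'$ with $y\in J'(u)$ and $y'\in J'(u')$, stretching it if $U$ is rigid.

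So let $s\le4$. If $z$ has two red neighbours in $W^*$, use a cycle as in Case~4.1, with $J'$ in place of $J$. Otherwise, by (A), $z$ has exactly one red neighbour in $W^*$ and is adjacent to all of $J(u)$. So it is joined in red to all of $J'(u)$.

If $s=4$, take distinct $y,y',y''\in J'(u)$, and let $Q=\{y\}$ and $C=xy'uy''$. The forest $L$ has exactly one edge inside $U^*$, namely $zy$. If $s=3$, take distinct $y,y'\in J'(u)$ and a third vertex $y''\in J(u)$. Reserve $z$ and $y''$, prescribe the red path $yzy'$, and let $C$ be the edge $xy''$. In both cases the excess is zero.

This completes the proof of Lemma~\ref{cut}, and with it the proof of Theorem~\ref{main}. \qed

\section{Concluding remarks}
Our proof gives no explicit value of $n_0$. In particular, it does not settle the conjecture of Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy for small $n$.

Each of our counterexamples to Arras's conjecture is caused by a single vertex. It would be interesting to know whether his condition guarantees a red cycle and a disjoint blue cycle that miss only a bounded number of vertices. The second example in which his conjecture fails shows that an exact description under his condition would have to involve cycles longer than triangles.

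\end{document}
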